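\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Hb}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\sz}{\mathrm s}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
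\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dist}{dist}

\title{Efficient nonparametric estimation of the extremogram\\ of max-stable random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the extremogram of a max-stable random field with standard Fr\'echet margins can be estimated from one realisation on a grid of side length $n$, when no parametric model is assumed.
Under a summability condition we construct an estimator which is asymptotically normal around the true extremogram at rate $n^{d/2}$.
We then prove that its variance is the exact local asymptotic minimax risk at every field whose extremogram decays at a stretched exponential rate.
This covers max-moving average processes and Brown-Resnick processes with power variogram.
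As a special case we obtain the information bound, and an estimator attaining it, for the Pickands dependence function of independent max-stable vectors of any dimension.
No smoothness or support condition is placed on the spectral measure.
\end{abstract}

\noindent{\em AMS 2020 Subject Classifications:} primary: 62G20, 62G32, 60G70; secondary: 60F05, 62C20, 62M30

\medskip
\noindent{\em Keywords:} Brown-Resnick process, extremogram, local asymptotic minimax risk, max-stable random field, Pickands dependence function, semiparametric efficiency.

\section{Introduction}

The extremogram of Davis and Mikosch \cite{DM} gives, for every lag, the limiting probability that one extreme value is accompanied by another.
For fields observed on $\{1,\dots,n\}^d$, asymptotic normality of its empirical version was proved by Cho, Davis and Ghosh \cite{CDG} and by Buhl and Kl\"uppelberg \cite{BK}.
The latter paper, our starting point, singles out max-stable fields with standard Fr\'echet margins.
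Under mixing conditions it shows that the CLT can be centred at the true extremogram when the threshold grows so fast that the normalisation is $o(n^{d/3})$.
A bias correction for Brown-Resnick processes is given in \cite{BDKS}.
For time series, Oesting and Rapp \cite{OR} replace mixing by summability of the extremogram, with the same restriction on the rate.

Max-stability makes many other estimators available, because the extremal dependence can be read off at any level.
Averages of functions of pairwise maxima, such as the madogram \cite{CNP}, converge at rate $n^{d/2}$; see Koch, Dombry and Robert \cite{KDR} for the relevant CLT.
For independent max-stable vectors there is a long list of root-$n$ estimators of the dependence function, among them those of Pickands \cite{Pi}, Cap\'era\`a, Foug\`eres and Genest \cite{CFG}, Hall and Tajvidi \cite{HT}, and their relatives in \cite{GS,BDV}.
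Variances have been minimised within particular families of estimators, for instance by Gudendorf and Segers \cite{GuS}.
Dombry, Engelke and Oesting \cite{DEO} prove efficiency of maximum likelihood in parametric models with independent replicates.
This leaves the basic question open: what is the smallest error that \emph{any} estimator can achieve when only max-stability is assumed?
To our knowledge the answer has not been known even for independent bivariate observations.

We answer this question for random fields.
Max-stability says that minus the logarithm of the distribution function is homogeneous, and each instance of this identity yields a statistic which estimates zero.
Theorem~\ref{th:clt} shows that regressing on a growing number of these statistics gives an asymptotically normal estimator, whose variance $\sigma^2$ is the squared distance of an explicit vector from an explicit subspace.
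Our main result, Theorem~\ref{th:low}, shows that no estimator has smaller local asymptotic minimax risk.
Theorem~\ref{th:iid} gives the same conclusion within the classical model of independent vectors.

Using a growing number of moment restrictions, with regularisation, is a familiar idea; see \cite{Ch,CF}.
The difficulty lies in the lower bound.
Homogeneity is not the only restriction in the model: the exponent function must also come from a positive, shift-invariant measure.
The Hilbert space projection supplies a least favourable perturbation of the exponent function, but nothing ensures that it is given by a signed measure, so it need not define a submodel.
Its total variation may diverge in two places: at values of the spectral functions that are tiny relative to their maximum, and at pairs of distant clusters.
We remove the first by a max-linear transformation of the data.
We remove the second by a localisation whose error is controlled by averaging over many scales (Proposition~\ref{pr:key}).
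We also use the Fock space representation of Poisson functionals \cite{LP}, a variance inequality in the spirit of \cite{ABBN}, and the van Trees argument \cite{GL}.
The versions we need are proved below.

Section~2 introduces the model, and Section~3 the estimator and its variance.
Section~4 contains the results and examples.
The CLT is proved in Section~5 and the lower bounds in Section~6.

\section{Max-stable random fields}

We allow $K$ components at each site and put $\T=\Z^d\times\{1,\dots,K\}$.
For $x,y\in\T$, $|x-y|$ is the maximum distance of their lattice coordinates, and $\tau_s$ is the shift by $s\in\Z^d$.
A set $D\subset\Z^d$ is identified with $D\times\{1,\dots,K\}$, and $e_x$ is the indicator of $x$.
Let $\cW$ be the set of finitely supported functions $w:\T\to[0,\infty)$, and put
$$E_w=\{f\in[0,\infty)^\T:\ w(x)f(x)>1\text{ for some }x\}.$$

Let $\{X(x):x\in\T\}$ be a stationary max-stable field with standard Fr\'echet margins.
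By \cite{dH}, $X$ is distributed as the pointwise maximum of a Poisson process on $[0,\infty)^\T\setminus\{0\}$.
Its intensity $\lambda$, the \emph{exponent measure}, is shift-invariant and \emph{homogeneous}: $\lambda(tE)=\lambda(E)/t$ for $t>0$.
Thus
\begin{equation}\label{eq:ell}
\Pb(X\notin E_w)=e^{-\ell_\lambda(w)},\qquad \ell_\lambda(w):=\lambda(E_w),\qquad \ell_\lambda(tw)=t\ell_\lambda(w),\qquad \ell_\lambda(e_x)=1 .
\end{equation}
Let $\cU$ be the vector space of finite formal sums $u=\sum_wc_w[w]$, $w\in\cW$, with $[0]=0$.
We extend $\ell_\lambda$ linearly to $\cU$.
Our targets are the numbers $\ell_\lambda(u)$.

\begin{definition}[Extremogram]
Let $K=1$ and $h\ne0$, and let $A=(a_1,a_2)$, $B=(b_1,b_2)$ with $0<a_1<a_2\le\infty$, $0<b_1<b_2\le\infty$.
The \emph{extremogram} is
\begin{equation}\label{eq:ext}
\rho_{AB}(h)=\lim_{t\to\infty}\Pb(X(h)\in tB\mid X(0)\in tA)=\ell_\lambda(u_h),\qquad
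u_h=\frac{\sum_{i,j=1}^2(-1)^{i+j+1}[e_0/a_i+e_h/b_j]}{1/a_1-1/a_2}.
\end{equation}
\end{definition}

The second equality is Lemma~A.1(a) of \cite{BK}.
Extremal coefficients of finite sets and values of the Pickands dependence function are also of the form $\ell_\lambda(u)$.

For general $K$ put $\rho_\lambda(x,y)=\lambda(f(x)>1,f(y)>1)$ and $\bar\rho_\lambda(s)=\sum_{i,j}\rho_\lambda((0,i),(s,j))$.
Fix a nondecreasing unbounded function $\omega$ with $1\le\omega(r)\le1+r$.

\begin{definition}[Model]
Let $\cM_b$ be the set of exponent measures of stationary max-stable fields with standard Fr\'echet margins such that $\sum_s\omega(|s|)\bar\rho_\lambda(s)\le b$.
Put $\cM=\bigcup_b\cM_b$.
\end{definition}

Every field with a summable extremogram belongs to $\cM$ for some $\omega$.
We give $\cM_b$ the topology of convergence of finite-dimensional distributions, that is, of pointwise convergence of $\ell_\lambda$.
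It is metrisable, and it is compact by tightness and Fatou's lemma.

\section{The corrected estimator and its variance}

We observe $X$ on $\cS_n=\{1,\dots,n\}^d$.
For $w\in\cW$ let $\wh F_n(w)$ be the average of $\one\{X\notin E_{\tau_sw}\}$ over those $s\in\cS_n$ for which $\tau_sw$ is supported in $\cS_n$.
Put $\wh\ell_n(w)=-\log\wh F_n(w)$ and extend $\wh\ell_n$ linearly to $\cU$.
Statistics are set to $0$ where they are undefined.

The linearisation of $\wh\ell_n(w)$ is the sample mean of the shifts of
$$\psi_w=1-e^{\ell_\lambda(w)}\one\{X\notin E_w\}.$$
By \eqref{eq:ell}, $\E\psi_w=0$ and
\begin{equation}\label{eq:cov}
\cov(\psi_w,\psi_{w'})=e^{\lambda(E_w\cap E_{w'})}-1,\qquad
\lambda(E_w\cap E_{w'})=\ell_\lambda(w)+\ell_\lambda(w')-\ell_\lambda(w\vee w').
\end{equation}
The long-run covariances define a positive semidefinite form on $\cU$,
\begin{equation}\label{eq:ip}
\langle[w],[w']\rangle_\lambda=\sum_{s\in\Z^d}\big(e^{\lambda(E_w\cap E_{\tau_sw'})}-1\big).
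\end{equation}
Homogeneity gives
\begin{equation}\label{eq:covb}
\lambda(E_w\cap E_{w'})\le\sum_{x:\,w(x)>0}\ \sum_{y:\,w'(y)>0}(w(x)\vee w'(y))\,\rho_\lambda(x,y).
\end{equation}
Hence the series \eqref{eq:ip} converges uniformly on each $\cM_b$.
It is continuous in $\lambda\in\cM_b$, and in $(w,w')$ when the supports stay in a fixed finite set.
Let $\Hb_\lambda$ be the Hilbert space obtained from $\cU$ by factoring out null vectors and completing.

\begin{definition}[Efficient variance]
Let $\cK_\lambda\subset\Hb_\lambda$ be the closed span of the \emph{constraints}
\begin{equation}\label{eq:constr}
[e_x]\quad(x\in\T),\qquad [tw]-t[w]\quad(t>0,\ w\in\cW).
\end{equation}
Let $u^\perp$ be the projection of $u$ onto $\cK_\lambda^\perp$, and put $\sigma_\lambda^2(u)=\|u^\perp\|_\lambda^2$.
\end{definition}

Enumerate as $v_1,v_2,\dots$ the constraints \eqref{eq:constr} with rational $t$ and $w$.
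By continuity their span is dense in $\cK_\lambda$.
The numbers $\ell_\lambda(v_i)\in\{0,1\}$ do not depend on $\lambda$, and we denote them by $\ell(v_i)$.
We estimate \eqref{eq:ip} by the bilinear form
\begin{equation}\label{eq:iphat}
\langle[w],[w']\rangle_n=\sum_{|s|\le\log n}\Big(\frac{\wh F_n(w\vee\tau_sw')}{\wh F_n(w)\wh F_n(w')}-1\Big).
\end{equation}

\begin{definition}[Corrected estimator]
For $J\in\mathbb N$ and $u\in\cU$ put
$$\wh\ell_{n,J}(u)=\wh\ell_n(u)-\sum_{i\le J}\wh\theta_i\big(\wh\ell_n(v_i)-\ell(v_i)\big),\qquad
\wh\theta=\Big((\langle v_i,v_j\rangle_n)_{i,j\le J}+J^{-1}\mathrm{Id}\Big)^{-1}(\langle v_i,u\rangle_n)_{i\le J}.$$
\end{definition}

This estimator is linear in $u$.

\section{CLT and efficiency}

For an estimator $T_n$ of $\ell_\lambda(u)$ based on the observations in $\cS_n$, and for $c>0$, define the risk
$$\mathcal R_{n,c}(T_n,\lambda)=\E_\lambda\min\big\{n^d(T_n-\ell_\lambda(u))^2,\ c\big\}.$$

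\begin{theorem}[CLT]\label{th:clt}
Let $u_1,\dots,u_q\in\cU$.
There is a sequence $J_n\to\infty$, not depending on $\lambda$, such that $\wh\ell^*_n=\wh\ell_{n,J_n}$ has the following properties.
\begin{itemize}
\item[(a)] For every $\lambda\in\cM$,
$$n^{d/2}\big(\wh\ell_n^*(u_i)-\ell_\lambda(u_i)\big)_{i\le q}\stackrel d\to\mathcal N(0,\Sigma),\qquad\Sigma_{ij}=\langle u_i^\perp,u_j^\perp\rangle_\lambda .$$
\item[(b)] For $u$ in the span of $u_1,\dots,u_q$, $\lambda\in\cM_b$ and $c>0$,
$$\inf_U\ \limsup_{n\to\infty}\ \sup_{\lambda'\in U}\mathcal R_{n,c}(\wh\ell_n^*(u),\lambda')\le\sigma^2_\lambda(u),$$
where $U$ runs through the neighbourhoods of $\lambda$ in $\cM_b$.
\end{itemize}
Every sequence tending to infinity more slowly than $J_n$ has the same properties.
\end{theorem}

The next theorem is our main result. It requires the following decay condition.
\begin{itemize}
\item[(E)] There are $C>0$ and $\alpha\in(0,1]$ such that $\bar\rho_\lambda(s)\le Ce^{-|s|^\alpha}$ for all $s\in\Z^d$.
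\end{itemize}

\begin{theorem}[Information bound]\label{th:low}
Let $\lambda$ satisfy (E).
There is $b_0$ such that for all $b\ge b_0$, all $u\in\cU$, every neighbourhood $U$ of $\lambda$ in $\cM_b$ and every $c>0$,
\begin{equation}\label{eq:low}
\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\lambda'\in U}\mathcal R_{n,c}(T_n,\lambda')\ \ge\ \frac{c\,\sigma_\lambda^2(u)}{c+40\,\sigma_\lambda^2(u)} .
\end{equation}
The infimum is over all estimators.
\end{theorem}

\begin{corollary}[Efficiency]\label{co:eff}
Let $\lambda$ satisfy (E) and let $b\ge b_0$. Then
$$\lim_{c\to\infty}\inf_U\liminf_{n\to\infty}\inf_{T_n}\sup_{\lambda'\in U}\mathcal R_{n,c}(T_n,\lambda')
=\lim_{c\to\infty}\inf_U\limsup_{n\to\infty}\sup_{\lambda'\in U}\mathcal R_{n,c}(\wh\ell^*_n(u),\lambda')=\sigma^2_\lambda(u).$$
Suppose further that an estimator $T_n$ satisfies $n^{d/2}(T_n-\ell_{\lambda_n}(u))\stackrel d\to Z$ under $\lambda_n$, with the same $Z$, whenever $\lambda_n\to\lambda$ in $\cM_b$.
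Then $\E Z^2\ge\sigma_\lambda^2(u)$.
\end{corollary}

\begin{proof}
The display combines Theorems~\ref{th:clt}(b) and~\ref{th:low}.
For the last claim fix $c$, and choose $\lambda_n$ nearly maximising the risk over neighbourhoods which shrink slowly enough to $\lambda$.
Then $\E\min\{Z^2,c\}$ is at least the right-hand side of \eqref{eq:low}.
Now let $c\to\infty$.
\end{proof}

For the vectors $u_h$ of \eqref{eq:ext}, Theorem~\ref{th:clt} is a joint CLT at finitely many lags, centred by the true extremogram.
The corollary applies to all linear combinations of the $u_h$, so $\Sigma$ is optimal in the order of positive semidefinite matrices.

For independent observations one wants a lower bound which uses only independent alternatives.

\begin{theorem}[Independent max-stable vectors]\label{th:iid}
Let $d=1$, and let the vectors $X(s,\cdot)$, $s\in\Z$, be independent copies of an arbitrary $K$-variate max-stable vector with standard Fr\'echet margins.
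Let $u=\sum c_w[w]$ with all $w$ supported at the site $0$.
Then $\sigma^2_\lambda(u)$ is the squared $L^2$-distance of $\sum c_w\psi_w$ from the span of
$$\psi_{e_{(0,j)}}\quad(j\le K),\qquad\psi_{tw}-t\psi_w\quad(t>0,\ w\text{ supported at }0).$$
The bound \eqref{eq:low}, and hence Corollary~\ref{co:eff}, remain true when only sequences of independent vectors are admitted as alternatives.
\end{theorem}

The next proposition, proved in the Appendix, shows that the bound can be positive and can be zero.

\begin{proposition}\label{pr:deg}
Let $K=1$, $h\ne0$, $\lambda\in\cM$, and $u=[e_0]+[e_h]-[e_0+e_h]$, so that $\ell_\lambda(u)=\rho_\lambda(0,h)$.
\begin{itemize}
\item[(a)] We have $\sigma_\lambda^2(u)>0$ unless $\sum_sf(s)\wedge f(s+h)=\rho_\lambda(0,h)\sum_sf(s)$ for $\lambda$-almost all $f$.
\item[(b)] If the variables $X(s)$ are independent, then $\sigma_\lambda^2(u)=0$.
\end{itemize}
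\end{proposition}

\begin{remark}
(i) The estimators of \cite{Pi,CFG,HT} and the madogram have influence functions of the form $\phi(X(0)\vee X(h))+\phi_0(X(0))+\phi_1(X(h))$ with nonconstant $\phi$.
Their asymptotic variance is positive at independence, because $\phi(x\vee y)$ is not additive.
By part (b) their efficiency there is zero.
A faster rate at independence was observed in parametric models by Tawn \cite{Ta}.
Here it is attained without a parametric model.

(ii) As in Theorem~4.4 of \cite{BK}, the field is assumed to be exactly max-stable with known margins.
We do not treat estimated margins.
The proof of Theorem~\ref{th:clt} gives no explicit growth rate for $J_n$.
Condition (E) is used only for the lower bound, and only at the centre $\lambda$ of the neighbourhoods.
\end{remark}

\begin{example}[Max-moving average process]
The standardised version of $\max_z\phi^{\|z\|}Z(s-z)$, with $0<\phi<1$ and i.i.d.\ Fr\'echet variables $Z(s)$, has an exponentially decaying extremogram (see \cite{BK}).
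So (E) holds and Corollary~\ref{co:eff} applies.
Condition (E) also holds for Gaussian moving maxima and for all fields with a finite range of dependence.
\end{example}

\begin{example}[Brown-Resnick process]
Let $W$ be a centred Gaussian field with $W(0)=0$ and $\var(W(s+h)-W(s))=2\delta(h)$.
The associated Brown-Resnick process \cite{KSH} has $\rho_\lambda(0,h)=2(1-\Phi(\sqrt{\delta(h)/2}))\le e^{-\delta(h)/4}$.
So (E) holds whenever $\delta$ grows at least like a positive power of $\|h\|$.

Now let $\delta(h)=\theta\|h\|^a$ with $0<a<2$.
The ratios $f(s)/f(0)$ are distributed as $e^{W(s)-\delta(s)}$.
For $s_0\ne0$, the variable $W(s_0)$ is nondegenerate given all other lattice values, by local nondeterminism \cite{Pitt}.
As $W(s_0)\to\infty$, the left-hand side of the identity in Proposition~\ref{pr:deg}(a) stays bounded and the right-hand side does not.
Hence $\sigma_\lambda^2(u)>0$.
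For these processes the optimal rate is therefore exactly $n^{d/2}$, and $\wh\ell_n^*$ attains the optimal constant.
\end{example}

\section{Proof of Theorem~\ref{th:clt}}

The first lemma follows Newman's argument for associated fields \cite{Ne}.

\begin{lemma}\label{le:clt}
Let $\lambda_n\to\lambda$ in $\cM_b$ and $u,u'\in\cU$.
Then, under $\lambda_n$,
$$n^{d/2}\big(\wh\ell_n(u)-\ell_{\lambda_n}(u)\big)\stackrel d\to\mathcal N(0,\|u\|_\lambda^2),\qquad\langle u,u'\rangle_n\stackrel P\to\langle u,u'\rangle_\lambda .$$
\end{lemma}

\begin{proof}
By \eqref{eq:cov} and \eqref{eq:covb}, $\var\wh F_n(w\vee\tau_sw')=O(n^{-d})$ uniformly in $|s|\le\log n$.
So \eqref{eq:iphat} differs from the corresponding partial sum of \eqref{eq:ip} by $O_P((\log n)^dn^{-d/2})$.
Uniform convergence of the series and continuity in $\lambda$ give the second claim.

Let $u=\sum c_w[w]$, $Y_s=\sum c_w\psi_{\tau_sw}$ and $\bar Y_s=\sum|c_w|\psi_{\tau_sw}$.
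These variables are uniformly bounded, and their covariances are summable uniformly on $\cM_b$.
Expanding the logarithm, we see that it suffices to prove the CLT for $n^{-d/2}\sum_{s\in\cS_n}Y_s$.

Max-stable vectors are associated, that is, nondecreasing functions of them are nonnegatively correlated (\cite{Re}, Proposition~5.29).
If $\bar S\pm S$ and $\bar S'\pm S'$ are nondecreasing functions of $X$, expanding $\cov(\bar S\pm S,\bar S'\pm S')\ge0$ gives $|\cov(S,S')|\le\cov(\bar S,\bar S')$.
The hypothesis persists when $S$ and $S'$ are replaced by their sines or cosines.
Hence $|\cov(e^{\mathrm iS},e^{\mathrm iS'})|\le4\cov(\bar S,\bar S')$.

Divide $\cS_n$ into cubes of side $L$ and a remainder, whose normalised sum has variance $O(L/n)$.
Let $S_j$ be $tn^{-d/2}$ times the sum of $Y_s$ over the $j$-th cube, with $t\in\mathbb R$.
Splitting off one cube at a time gives
$$\Big|\E e^{\mathrm i\sum_jS_j}-\prod_j\E e^{\mathrm iS_j}\Big|\le4t^2\sum_s\min\{1,d|s|/L\}\cov(\bar Y_0,\bar Y_s).$$
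The right-hand side tends to $0$ as $L\to\infty$, uniformly in $n$.
For fixed $L$ the product converges to $\exp\{-\frac12t^2L^{-d}\var_\lambda(\sum_{s\in\cS_L}Y_s)\}$.
As $L\to\infty$, this tends to $\exp\{-\frac12t^2\|u\|^2_\lambda\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Put
$$Q_J(\lambda)=\min_{\theta\in\mathbb R^J}\Big\{\Big\|u-\sum_{i\le J}\theta_iv_i\Big\|_\lambda^2+J^{-1}\sum_{i\le J}\theta_i^2\Big\},$$
and let $r_J(u)=u-\sum\theta_iv_i$ at the minimiser.
The function $Q_J$ is continuous on $\cM_b$ and decreases to $\sigma^2_\lambda(u)$ as $J\to\infty$.
Since $r_J(u)-u^\perp\in\cK_\lambda$,
\begin{equation}\label{eq:res}
\|r_J(u)-u^\perp\|_\lambda^2=\|r_J(u)\|_\lambda^2-\sigma_\lambda^2(u)\le Q_J(\lambda)-\sigma_\lambda^2(u)\to0 .
\end{equation}
Let $\Sigma_J(\lambda)$ be the Gram matrix of $r_J(u_1),\dots,r_J(u_q)$.
It is continuous on $\cM_b$.

Fix $J$ and let $\lambda_n\to\lambda$ in $\cM_b$.
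By Lemma~\ref{le:clt} and the Cram\'er-Wold device, the vector $n^{d/2}(\wh\ell_{n,J}(u_i)-\ell_{\lambda_n}(u_i))_{i\le q}$ converges in law to $\mathcal N(0,\Sigma_J(\lambda))$.
By compactness, the bounded Lipschitz distance between the law of this vector under $\lambda'$ and $\mathcal N(0,\Sigma_J(\lambda'))$ tends to $0$ uniformly in $\lambda'\in\cM_b$.
Choose $n_1<n_2<\dots$ such that this distance is at most $1/J$ for all $n\ge n_J$ and $\lambda'\in\cM_J$.
Take any $J_n\to\infty$ with $n_{J_n}\le n$ for large $n$.

Part (a) now follows from \eqref{eq:res}.
For (b), the risk at $\lambda'\in\cM_b$ is at most $Q_{J_n}(\lambda')+o(1)\le Q_J(\lambda')+o(1)$, uniformly in $\lambda'$, for every fixed $J$.
Shrink $U$ and let $J\to\infty$.
\end{proof}

\section{Proof of Theorems~\ref{th:low} and~\ref{th:iid}}

\subsection{Kernels}

Let $\F$ be the set of nonzero functions $f:\T\to[0,\infty)$ tending to $0$ at infinity.
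Put $\|f\|=\max_xf(x)$, and let $z(f)\in\Z^d$ be the lexicographically first site at which the maximum is attained.
We call a measure $\pi$ on $\F$ \emph{admissible} if it is homogeneous and shift-invariant and $\sum_y\rho_\pi(x,y)<\infty$ for all $x$.
By the Borel-Cantelli lemma every $\lambda\in\cM$ is admissible.
The definitions of $\ell_\pi$, $\rho_\pi$, $\psi_w$ and $\|\cdot\|_\pi$ make sense for admissible $\pi$, with the Poisson maximum $X^\pi$ in place of $X$.
We write $\pi_z$ for the restriction of $\pi$ to $\{z(f)=z\}$.

In polar coordinates a homogeneous measure $\pi$ has the form $r^{-2}dr\otimes H$.
Therefore $\pi(\phi>1)=\int\phi\,dH$ is \emph{additive} in the function $\phi\ge0$, as long as $\phi(tf)=t\phi(f)$.
We use this without further comment.
Put $p=2d+1$ and define the \emph{size}
$$\sz(\pi)=\sum_x(1+|x|)^p\,\pi_0(f(x)>1).$$
Then
\begin{equation}\label{eq:size}
\pi_z(f(x)>1)\le\sz(\pi)(1+|x-z|)^{-p},\qquad\sum_y(1+|x-y|)\rho_\pi(x,y)\le C\,\sz(\pi).
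\end{equation}
For the second bound, decompose $\pi=\sum_z\pi_z$ and bound $\pi_z(f(x)>1,f(y)>1)$ using whichever of $x,y$ is farther from $z$.
Under (E),
\begin{equation}\label{eq:E}
\lambda_z(f(x)>1)\le\sum_j\rho_\lambda((z,j),x)\le Ce^{-|x-z|^\alpha},
\end{equation}
so $\sz(\lambda)<\infty$.

To $u=\sum c_w[w]$ we attach the shift-invariant kernels
$$u_k(f_1,\dots,f_k)=\sum_wc_w\sum_{s\in\Z^d}\prod_{i=1}^k\one_{E_{\tau_sw}}(f_i),\qquad k\ge1 .$$
From now on a subscript $k$ on $u$ denotes such a kernel.
Note that
\begin{equation}\label{eq:u2}
u_2(f_1,f_2)=u_1(f_1)+u_1(f_2)-u_1(f_1\vee f_2),\qquad\ell_\pi(u)=\int u_1\,d\pi_0 .
\end{equation}
Expanding the exponential in \eqref{eq:ip} and using shift invariance, we get
\begin{equation}\label{eq:fock}
\|u\|_\pi^2=\sum_{k\ge1}\frac1{k!}\|u_k\|_\pi^2,\qquad\|u_k\|_\pi^2:=\int_{\{z(f_1)=0\}}u_k^2\,d\pi^{\otimes k}.
\end{equation}
Thus $\Hb_\pi$ is a closed space of sequences of kernels, and $\|u\|_\pi$ increases with $\pi$.
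The kernels of $[v]$ are defined in the same way when $v$ has infinite support.

\begin{lemma}\label{le:zero}
Let $\pi$ be admissible, let $v\ge0$ satisfy $\sum_xv(x)^{1/2}<\infty$, and let $S\subset\T$. Then
$$\|[v]-[\one_Sv]\|_\pi\le C\sum_{x\notin S}v(x)^{1/2},$$
where $C$ depends only on $\pi$ and on a bound for $\sum_xv(x)$.
In particular $[v]\in\Hb_\pi$.
\end{lemma}

\begin{proof}
We have
$$0\le\prod_i\one_{E_v}(f_i)-\prod_i\one_{E_{\one_Sv}}(f_i)\le\sum_{i=1}^k\sum_{x\notin S}\one\{v(x)f_i(x)>1\}\prod_{j\ne i}\one_{E_v}(f_j).$$
After summation over shifts, the term with index $(i,x)$ has squared norm at most $\pi(E_v)^{k-1}v(x)\sum_y\rho_\pi(x,y)$.
Use the triangle inequality and $\sum_kk^2\pi(E_v)^{k-1}/k!<\infty$.
\end{proof}

The next lemma expresses that small functions are hidden below the field.
Put $q(f)=\sum_xe^{-1/f(x)}$, so that $q(f)\le\sum_xf(x)$.

\begin{lemma}\label{le:vis}
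Let $\pi,\nu$ be admissible with $\ell_\pi(e_x)\ge1$ for all $x$, and let $u\in\cU$.
There are shift-invariant functions $G_k\ge0$ such that
$$u_k(f_1,\dots,f_k)^2\le q(f_1)\,G_k(f_1,\dots,f_k),\qquad\int_{\{z(f_1)=0\}}G_k\,d\nu^{\otimes k}\le k!\,\|u\|^2_{\pi+\nu}.$$
Moreover,
\begin{equation}\label{eq:vis}
\int|u_1|\,d\nu_0\le\Big(\sum_{j\le K}\ell_\nu(e_{(0,j)})\Big)^{1/2}\|u\|_{\pi+\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_k=\E Y^2$, where
$$Y=\sum_wc_w\sum_se^{\ell_\pi(w)}\one\{X^\pi\notin E_{\tau_sw}\}\prod_{i\le k}\one_{E_{\tau_sw}}(f_i).$$
Then $\E Y=u_k$, and $Y=0$ on the event $\{f_1\le X^\pi\}$.
The complement of this event has probability at most $q(f_1)$, so the Cauchy-Schwarz inequality gives the first bound.
Direct computation gives
$$\int_{\{z(f_1)=0\}}G_k\,d\nu^{\otimes k}=\sum_{w,w',s}c_wc_{w'}\,\nu(E_w\cap E_{\tau_sw'})^k\,e^{\pi(E_w\cap E_{\tau_sw'})}.$$
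Dividing by $k!$ and summing over $k\ge1$ yields $\|u\|_{\pi+\nu}^2-\|u\|_\pi^2$.
All terms are nonnegative, so the second bound follows.
Finally, $\int_0^\infty e^{-1/(ry)}r^{-2}dr=y$ shows that $\int q\,d\nu_0=\sum_j\ell_\nu(e_{(0,j)})$.
This gives \eqref{eq:vis}, again by Cauchy-Schwarz.
\end{proof}

A \emph{step function} is a finite linear combination of the functions $\one\{\,\cdot\notin E_w\}$ with $w$ supported in $\cS_n$.

\begin{lemma}\label{le:drop}
Let $\pi$ be admissible with $\ell_\pi(e_x)=1$ for all $x$ and $\sz(\pi)\le C_0$.
Let $T$ be a step function with $T(X^\pi)-\E T(X^\pi)=\sum c_w\psi_w$, and put $u=\sum c_w[w]$.
Then, for every $\delta>0$,
$$\|u\|_\pi\le(1+2\delta)^{d/2}n^{d/2}\sd(T(X^\pi))+Cn^{(d-1)/2}\sup|T|,$$
where $C$ depends only on $\delta$, $C_0$, $d$ and $K$.
\end{lemma}

\begin{proof}
Put $T_k=\sum_wc_w\prod_{i\le k}\one_{E_w}(f_i)$ and $a_z^2=\sum_k\frac1{k!}\int_{\{z(f_1)=z\}}T_k^2\,d\pi^{\otimes k}$.
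Since $u_k$ is the sum of all shifts of $T_k$, we have $\|u\|_\pi\le\sum_za_z$.
By \eqref{eq:cov}, $\sum_za_z^2=\var T$.
So the sites within distance $\delta n$ of $\cS_n$ contribute at most the first term of the bound.

For the other sites write $X^\pi=X'\vee X''$, where $X'$ and $X''$ are independent with exponent measures $\pi-\pi_z$ and $\pi_z$.
The conditional expectation $\E(\psi_w\mid X')$ is the variable $\psi_w$ formed for $\pi-\pi_z$.
Hence $\var\E(T\mid X')=\sum_k\frac1{k!}\int T_k^2\,d(\pi-\pi_z)^{\otimes k}$, and
$$a_z^2\le\var T-\var\E(T\mid X')\le\E\big(T(X^\pi)-T(X')\big)^2\le4\sup|T|^2\sum_{x\in\cS_n}\Pb(X''(x)>X'(x)).$$
The last probability equals $\pi_z(f(x)>1)$.
By \eqref{eq:size}, $a_z\le Cn^{d/2}\dist(z,\cS_n)^{-p/2}\sup|T|$.
Summing over $\dist(z,\cS_n)>\delta n$ gives the second term.
\end{proof}

\subsection{Envelopes and localisation}

Let $\lambda$ satisfy (E).
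Fix $g\in\cK_\lambda^\perp$ with $\|g\|_\lambda=1$, and write $\dot\ell(u)=\langle g,u\rangle_\lambda$ and $\dot\ell(w)=\dot\ell([w])$.
Then
\begin{equation}\label{eq:hom}
\dot\ell(tw)=t\dot\ell(w),\qquad\dot\ell(\tau_sw)=\dot\ell(w),\qquad\dot\ell(e_x)=0 .
\end{equation}
We want to replace $\dot\ell$ by a functional that comes from a signed measure.

Fix $\eps\in(0,1/2)$ and put $\gamma=p+d+1$.
Define $\kappa(x,x)=1$ and $\kappa(x,y)=\eps(1+|x-y|)^{-\gamma}$ for $x\ne y$.
The \emph{envelope} of $f$ is
$$Mf(x)=\max_y\kappa(x,y)f(y).$$
The map $M$ commutes with shifts, scalings and maxima, and it preserves $\|f\|$ and $z(f)$.
Also $Mf\in E_w$ if and only if $f\in E_{Mw}$.
Let $\lambda^M$ be the image of $\lambda$ under $M$, and for $u=\sum c_w[w]$ put $u^M=\sum c_w[Mw]$.
Then
\begin{equation}\label{eq:M}
\|u^M\|_\lambda=\|u\|_{\lambda^M},\qquad0\le\ell_{\lambda^M}(w)-\ell_\lambda(w)\le C\eps\sum_xw(x),\qquad\sz(\lambda^M)\le C\sz(\lambda),
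\end{equation}
with $C$ independent of $\eps$.
For small $\eps$ we have $Mw=w$ on the support of $w$.
So Lemma~\ref{le:zero} gives $u^M\to u$ in $\Hb_\lambda$ as $\eps\to0$.

Let $f$ be supported in a cube with at most $r$ sites per side. We need two further properties.
\begin{itemize}
\item[(P1)] Changing values of $f$ inside the cube that are at most $\eps r^{-\gamma}\|f\|$, to other such values, does not change $Mf$.
Indeed, $\eps r^{-\gamma}\kappa(x,y)\le\kappa(x,y^*)$ for all $x$ and all $y,y^*$ in the cube.
\item[(P2)] $\sum_x(1+|x-z(f)|)^pMf(x)\le Cr^{p+d}\|f\|$.
\end{itemize}

Next we localise with weights of de la Vall\'ee Poussin type.
For an interval $I\subset\Z$ let $\beta_R(I)$ be $1/R$ if $|I|=2R$, $-1/R$ if $|I|=R$, and $0$ otherwise.
For a box $D=I_1\times\dots\times I_d$ put $\beta_R(D)=\prod_i\beta_R(I_i)$.
Then $\sum_{D\ni x}|\beta_R(D)|=3^d$.
If $S$ is a cube with at most $R$ sites per side, and $\phi$ is a set function with $\phi(\emptyset)=0$, then
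\begin{equation}\label{eq:vp}
\sum_D\beta_R(D)\,\phi(S\cap D)=\phi(S).
\end{equation}
To see this for $d=1$, note that the intervals of length $L\ge|S|$ cut out each proper initial or final segment of $S$ once, and $S$ itself $L-|S|+1$ times.
The general case follows by taking products.

For $u=\sum c_w[w]\in\cU$ define
$$u^{(R)}=\sum_wc_w\sum_D\beta_R(D)\,[\one_DMw].$$
The series converges absolutely in $\Hb_\lambda$ by Lemma~\ref{le:zero}.
Let $S$ be the cube of radius $\lfloor(R-1)/2\rfloor$ around $0$.
By \eqref{eq:vp} and Lemma~\ref{le:zero},
\begin{equation}\label{eq:conv}
\|u^{(R)}-u^M\|_\lambda\le C\sum_w|c_w|\sum_{x\notin S}(Mw(x))^{1/2}\to0,\qquad R\to\infty .
\end{equation}
Write $f^D=M(\one_Df)$. The kernels of $u^{(R)}$ are
\begin{equation}\label{eq:kerR}
u^{(R)}_k(f_1,\dots,f_k)=\sum_D\beta_R(D)\,u_k(f_1^D,\dots,f_k^D).
\end{equation}

\begin{lemma}\label{le:meas}
For every $R$ there is a signed measure $\mu$, the difference of two admissible measures of finite size, such that $\ell_\mu(u)=\dot\ell(u^{(R)})$ for all $u\in\cU$.
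\end{lemma}

\begin{proof}
Fix a box $D$ with sides at most $r$ and put $\eta=\eps r^{-\gamma}$.
Let $g_k$ be the kernels of $g$.
For $0\le v\le\one_D$,
$$\dot\ell(v)=\sum_k\frac1{k!}\int_{(E_{\one_D})^k}g_k\prod_{i\le k}\one_{E_v}(f_i)\,d\lambda^{\otimes k},\qquad
\prod_{i\le k}\one_{E_v}(f_i)=\sum_{\emptyset\ne I\subset\{1,\dots,k\}}(-1)^{|I|+1}\one_{E_v}\Big(\bigvee_{i\in I}f_i\Big).$$
By Cauchy-Schwarz, $\sum_k\frac{2^k}{k!}\int_{(E_{\one_D})^k}|g_k|\,d\lambda^{\otimes k}\le\|[\one_D]\|_{4\lambda}<\infty$.
Hence there is a finite signed measure $m$ on $[0,\infty)^D$ with $m(E_v)=\dot\ell(v)$ for all $0\le v\le\one_D$.

By \eqref{eq:hom}, for $t\ge1$ the measures $m$ and $t\,m(t\,\cdot)$ agree on these sets $E_v$.
They therefore agree on all subsets of $\{\|f\|>1\}$ that are measurable with respect to $f\vee\one_D$.
On $\{\|f\|>1/\eta\}$ we have $Mf=M(f\vee\one_D)$ by (P1).
So the image of $m$ under $M$, restricted to $\{\|f\|>1/\eta\}$, is homogeneous under dilations by $t\ge1$.
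It extends to a homogeneous signed measure $\mu^D$ with $|\mu^D|(\|f\|>1)<\infty$, carried by envelopes of functions supported in $D$.

For $\max w\le\eta$ we get $\mu^D(E_w)=m(E_{\one_DMw})=\dot\ell(\one_DMw)$.
By homogeneity the outer equality holds for all $w$.
Choose $\mu^{D+s}$ to be the shift of $\mu^D$, and put $\mu=\sum_D\beta_R(D)\mu^D$.
The size of $|\mu|$ is finite by (P2).
\end{proof}

\subsection{The localisation error}

The total variation in Lemma~\ref{le:meas} may be unbounded in $R$.
The next result shows that the successive differences nevertheless carry little information, once a small independent max-stable field has been added to the data.

\begin{proposition}\label{pr:key}
Fix $\eps$.
For all sufficiently large $R$ there is an admissible measure $\nu_R$ with $\sz(\nu_R)\le R^{-\alpha/9}$ such that
$$\big|\dot\ell(u^{(2R)}-u^{(R)})\big|\le R^{-\alpha/9}\,\|u\|_{\lambda^M+\nu_R}\qquad\text{for all }u\in\cU .$$
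\end{proposition}

\begin{proof}
Constants $C$, also those in exponents, may depend on $\eps$ and $\lambda$ but not on $R$, $u$ or $k$.
Put $\wt\beta=\beta_{2R}-\beta_R$ and $\wt u=u^{(2R)}-u^{(R)}$.
Let $Q=\{0,\dots,4R-1\}^d$ and $\eta=\eps(4R)^{-\gamma}$.
Let $\mathcal D$ be the set of the $3^d$ boxes with lowest corner $0$ and sides in $\{R,2R,4R\}$.
Call a measure \emph{local} if it is homogeneous and carried by envelopes of functions supported in $Q$.
If $\xi$ is local and $\bar\xi$ is the sum of all its shifts, then (P2) gives
\begin{equation}\label{eq:stat}
\sz(\bar\xi)\le R^C\,\xi(\|f\|>1).
\end{equation}

\emph{Step 1: reduction to a single box.}
Put $W_D(f)=(1+\dist(z(f),D)/R)^{d+1}$.
Let $\Lambda$ be the sum over $D\in\mathcal D$ of the images of $W_D\lambda$ under $f\mapsto f^D$.
Here and below the zero function is discarded.
The measure $\Lambda$ is local, and $\Lambda(\|f\|>1)\le CR^d$ by \eqref{eq:E}.

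Let $\phi$ be a shift-invariant kernel which vanishes when one of its arguments is zero.
Put $\wt\phi=\sum_D\wt\beta(D)\phi(f_1^D,\dots,f_k^D)$.
By \eqref{eq:kerR}, this notation is consistent with $\wt u_k$.
Since $|\wt\beta|\le2R^{-d}$ and $\sum_D|\wt\beta(D)|/W_D(f_1)\le C$, Cauchy-Schwarz gives
$$\wt\phi^{\,2}\le CR^{-d}\sum_DW_D(f_1)\,\phi(f_1^D,\dots,f_k^D)^2,$$
where $D$ runs through the shifts of the boxes in $\mathcal D$.
Integrate over $\{z(f_1)=0\}$, and use shift invariance and $W_D\ge1$.
This yields
\begin{equation}\label{eq:pull}
\|\wt\phi\|_\lambda^2\le CR^{-d}\int\phi^2\,d\Lambda^{\otimes k}.
\end{equation}

\emph{Step 2: construction of $\nu_R$.}
For $1\le r\le R$ let $f_{(r)}$ be the restriction of $f$ to the cube of radius $r$ around $z(f)$.
Call $(f,D)$ \emph{$r$-bad} if $f^D\ne(f_{(r)})^D$.
By (P1), this implies
$$\|(f_{(r)})^D\|\le\|f^D\|\le\eta^{-1}\sum_{x\in D,\ |x-z(f)|>r}f(x).$$
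Let $\Lambda_r$ be the sum over $D\in\mathcal D$ of the images of $W_D\one_{\{r\text{-bad}\}}\lambda$ under the two maps $f\mapsto f^D$ and $f\mapsto(f_{(r)})^D$.
It is local, and \eqref{eq:E} gives
$$\Lambda_r(\|f\|>1)\le R^Ce^{-r^\alpha/2}.$$
We use two radii, $r_1=\lfloor(R-1)/2\rfloor$ and $r_2=(\log R)^{2/\alpha}$.

Let $\Xi$ be the sum, over all boxes $D'\subset[-r_2,r_2]^d$, of the images of $\lambda$ under $f\mapsto f^{z(f)+D'}$.
It is shift-invariant, and $\sz(\Xi)\le(\log R)^C$ by (P2).
Suppose that $(f,D)$ is not $r_2$-bad and $f^D\ne0$.
Then $f^D=f^{z(f)+D'}$ for one of these boxes, and $W_D(f)\le2^{d+1}$.
Hence
\begin{equation}\label{eq:dom}
\Lambda\le C\,\Xi+\Lambda_{r_2}.
\end{equation}

Finally, let $\Lambda_\vee$ be the image under $(f_1,f_2)\mapsto f_1\vee f_2$ of
$$\|f_1\|\,\one\{\eta\|f_1\|\le\|f_2\|\le\|f_1\|\}\,\Lambda(df_1)\Lambda(df_2).$$
The factor $\|f_1\|$ makes this measure homogeneous.
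So $\Lambda_\vee$ is local, and $\Lambda_\vee(\|f\|>1)\le\eta^{-1}\Lambda(\|f\|>1)^2\le R^C$.

Define
$$\nu_R=R^{-\alpha/8}\,\Xi+\bar\Lambda_{r_2}+e^{r_1^\alpha/4}\,\bar\Lambda_{r_1}+R^{-P}\bar\Lambda_\vee ,$$
where the constant $P$ is so large that the last term has size at most $1/R$.
By \eqref{eq:stat}, $\sz(\nu_R)\le R^{-\alpha/9}$ for large $R$.
By \eqref{eq:dom}, $\Lambda\le CR^{\alpha/8}\nu_R$.

Normalise $u$ so that $\|u\|_{\lambda^M+\nu_R}\le1$.
If $\xi\le\theta\nu_R$ is local and $F\ge0$ is shift-invariant, then
\begin{equation}\label{eq:transfer}
\int F\,d\xi^{\otimes k}\le(4R)^d\,\theta^k\int_{\{z(f_1)=0\}}F\,d\nu_R^{\otimes k},
\end{equation}
because $z(f)\in Q$ for $\xi$-almost all $f$.

\emph{Step 3: averaging over scales.}
Let $N=\lfloor r_1^\alpha/10\rfloor$, and put
$$\cA[v]=\frac1N\sum_{t=N+1}^{2N}2^t[2^{-t}v].$$
On kernels, $\cA\phi=N^{-1}\sum_t2^t\phi(2^{-t}\,\cdot)$.
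This operation commutes with $\phi\mapsto\wt\phi$.
By \eqref{eq:hom},
\begin{equation}\label{eq:avg}
|\dot\ell(\wt u)|=|\dot\ell(\cA\wt u)|\le\|\cA\wt u\|_\lambda .
\end{equation}
For a homogeneous measure, the map $\phi\mapsto2^t\phi(2^{-t}\,\cdot)$ multiplies the $L^2$-norm of a kernel of order $k$ by $2^{t(1-k/2)}$.
So it amplifies the first kernel, preserves the norm of the second, and contracts all others.
We treat the three cases separately.

\emph{Step 4: the first kernel.}
By \eqref{eq:vp}, $\sum_D\wt\beta(D)\,u_1((f_{(r_1)})^D)=0$. Hence
$$\wt u_1(f)=\sum_{D:\ (f,D)\ r_1\text{-bad}}\wt\beta(D)\big\{u_1(f^D)-u_1((f_{(r_1)})^D)\big\}.$$
The argument of Step~1, followed by \eqref{eq:transfer}, gives
$$\|\wt u_1\|_\lambda^2\le CR^{-d}\int u_1^2\,d\Lambda_{r_1}\le Ce^{-r_1^\alpha/4}.$$
Therefore $\|\cA\wt u_1\|_\lambda\le C2^Ne^{-r_1^\alpha/8}\le Ce^{-r_1^\alpha/20}$.

\emph{Step 5: kernels of order $k\ge3$.}
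Here $2-k\le-k/3$.
By \eqref{eq:pull} and \eqref{eq:transfer},
$$\sum_{k\ge3}\frac1{k!}\|\cA\wt u_k\|_\lambda^2\le C\sum_{k\ge3}\big(CR^{\alpha/8}2^{-N/3}\big)^k\frac1{k!}\|u_k\|^2_{\nu_R}\le CR^{3\alpha/8}2^{-N}$$
for large $R$.

\emph{Step 6: the second kernel.}
We show that $u_2$ is essentially confined to $O(\log R)$ dyadic scales.
For $j\in\Z$ put
$$\phi_j=u_2\,\one\{2^j\le\|f_1\|\vee\|f_2\|<2^{j+1}\},\qquad b_j^2=\int\phi_j^2\,d\Lambda^{\otimes2}.$$
By \eqref{eq:transfer}, $\sum_jb_j^2\le CR^{d+\alpha/4}$. We claim that also
\begin{equation}\label{eq:levels}
b_j^2\le R^C2^{-|j|}.
\end{equation}

Let $j\le0$.
On the support of $\phi_j$ we have $q(f_1)\le R^C2^j$ for $\Lambda$-almost all $f_1$, by (P2).
Apply Lemma~\ref{le:vis} with $\pi=\lambda^M$ and $\nu=\nu_R$, and then \eqref{eq:transfer} with $F=G_2$.
This gives \eqref{eq:levels}.

Let $j>0$.
By symmetry we may restrict the integral to $\|f_2\|\le\|f_1\|$.
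If $\|f_2\|<\eta\|f_1\|$, then $f_1\vee f_2=f_1$ by (P1), and so $u_2=u_1(f_2)$ by \eqref{eq:u2}.
Otherwise both norms are at least $\eta2^j$, and $u_2^2\le3\{u_1(f_1)^2+u_1(f_2)^2+u_1(f_1\vee f_2)^2\}$.
Consequently
$$b_j^2\le C\,\Lambda(\|f\|\ge\eta2^j)\int u_1^2\,d\Lambda+C\,2^{-j}\int u_1^2\,d\Lambda_\vee .$$
Both integrals are at most $R^C$ by \eqref{eq:transfer}, and $\Lambda(\|f\|\ge\eta2^j)\le R^C2^{-j}$.
This proves \eqref{eq:levels}.

Use Cauchy-Schwarz for $|j|\le C'\log R$, with $C'$ large, and \eqref{eq:levels} for the remaining $j$.
We obtain
$$\sum_jb_j\le C(\log R)^{1/2}R^{d/2+\alpha/8}.$$
For fixed $j$ the functions $2^t\phi_j(2^{-t}\,\cdot)$ have disjoint supports, and each has norm $b_j$ in $L^2(\Lambda^{\otimes2})$.
So $\cA\phi_j$ has norm $N^{-1/2}b_j$ in that space.
Since $N\ge R^\alpha/C$, inequality \eqref{eq:pull} yields
$$\|\cA\wt u_2\|_\lambda\le CR^{-d/2}N^{-1/2}\sum_jb_j\le C(\log R)^{1/2}R^{-3\alpha/8}.$$
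Steps 4--6, together with \eqref{eq:fock} and \eqref{eq:avg}, prove the proposition.
\end{proof}

\subsection{The least favourable fields}

\begin{proof}[Proof of Theorem~\ref{th:low}]
Call the target $u^*$, and assume that $\sigma:=\sigma_\lambda(u^*)>0$, since otherwise there is nothing to prove.
Take $g=(u^*)^\perp/\sigma$, so that $\dot\ell(u^*)=\sigma$.
Let $\zeta\in(0,1)$ be small.
In this proof the constants $C$ do not depend on $\zeta$.

\emph{Step 1: a signed measure.}
Choose $\eps\le\zeta$ so small that $|\dot\ell((u^*)^M)-\sigma|\le\zeta$ and $|\dot\ell([e_x]^M)|\le\zeta$ for all $x$.
Then choose $L$ large and put $\nu=\sum_{i\ge0}\nu_{2^iL}$.
Let $\mu$ be the measure of Lemma~\ref{le:meas} for $R=L$.
By \eqref{eq:conv} and Proposition~\ref{pr:key}, for large $L$ we have $\sz(\nu)\le\zeta$ and
$$|\ell_\mu(u)-\dot\ell(u^M)|\le\zeta\,\|u\|_{\lambda^M+\nu},\qquad u\in\cU .$$
The norm of a fixed $u$ on the right is bounded uniformly in $\zeta$, by \eqref{eq:size} and \eqref{eq:M}.
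Also $|\dot\ell(u^M)|\le\|u\|_{\lambda^M}$. Hence
\begin{equation}\label{eq:mu}
|\ell_\mu(u)|\le(1+\zeta)\|u\|_{\lambda^M+\nu},\qquad|\ell_\mu(u^*)-\sigma|\le C\zeta,\qquad|\ell_\mu(e_x)|\le C\zeta .
\end{equation}

\emph{Step 2: a submodel with the correct margins.}
Let $\iota_j$ be the exponent measure of independent standard Fr\'echet variables placed in component $j$, and let $\iota=\sum_j\iota_j$.
Put
$$\mu'=\mu-\sum_j\ell_\mu(e_{(0,j)})\,\iota_j,\qquad\pi=\lambda^M+\nu+\zeta\iota .$$
Then $\ell_{\mu'}(e_x)=0$ and $|\mu'-\mu|\le C\zeta\iota$.
By \eqref{eq:u2}, \eqref{eq:vis} and \eqref{eq:mu},
$$|\ell_{\mu'}(u)|\le\Gamma\|u\|_\pi\quad(u\in\cU),\qquad\Gamma:=1+C\zeta^{1/2},\qquad|\ell_{\mu'}(u^*)-\sigma|\le C\zeta .$$
Choose $t_0>0$ with $t_0\,\sz(|\mu'|)\le\zeta$.
Then choose $\zeta_j\in[0,C\zeta]$ such that $\pi'=\pi+t_0|\mu'|+\sum_j\zeta_j\iota_j$ has $\ell_{\pi'}(e_x)=m$ for all $x$, for some $m\in[1,1+C\zeta]$.
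For $|t|\le t_0$ define
$$\lambda^t=m^{-1}(\pi'+t\mu').$$
These are positive, homogeneous, shift-invariant measures with standard margins, and $m\lambda^t\ge\pi$.
Their sizes are bounded by a constant $C_0$ depending only on $\lambda$.
By \eqref{eq:size} they lie in $\cM_{b_0}$ for some $b_0=b_0(\lambda)$.
Also $|\ell_{\lambda^t}(w)-\ell_\lambda(w)|\le C\zeta\sum_xw(x)$, so they all lie in $U$ if $\zeta$ is small.

For $u=\sum c_w[w]$ let $u'=\sum c_w[w/m]$.
Then $\ell_{\mu'}(u')=\ell_{\mu'}(u)/m$ and $\|u'\|_{m\lambda^t}=\|u\|_{\lambda^t}$. Therefore
\begin{equation}\label{eq:info}
\Big|\frac d{dt}\ell_{\lambda^t}(u)\Big|=|\ell_{\mu'}(u')|\le\Gamma\|u'\|_\pi\le\Gamma\|u\|_{\lambda^t}.
\end{equation}
The target is affine along the path: $\ell_{\lambda^t}(u^*)=a_0+t\dot a$, with $|\dot a-\sigma|\le C\zeta$.

\emph{Step 3: the van Trees argument.}
Let $T=\sum c_w\one\{X\notin E_w\}$ be a step function, and write $\E_t$ for expectation under $\lambda^t$.
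Then
$$T-\E_tT=-\sum_wc_we^{-\ell_{\lambda^t}(w)}\psi_w,\qquad
\frac d{dt}\E_tT=-\sum_wc_we^{-\ell_{\lambda^t}(w)}\frac d{dt}\ell_{\lambda^t}(w).$$
So \eqref{eq:info} and Lemma~\ref{le:drop} give, for every $\delta>0$,
\begin{equation}\label{eq:cr}
\Big|\frac d{dt}\E_tT\Big|\le\Gamma(1+2\delta)^{d/2}n^{d/2}\sd_t(T)+C_\delta n^{(d-1)/2}\sup|T| .
\end{equation}

Put $t_n=c^{1/2}n^{-d/2}/(2\dot a)$, which is at most $t_0$ for large $n$.
Let $\varphi$ be the probability density on $[-t_n,t_n]$ proportional to $(1-t^2/t_n^2)^2$.
It satisfies $\int(\varphi')^2/\varphi=10/t_n^2$.
Given an estimator $T_n$, let $T$ be the projection of $T_n-a_0$ onto $[-\dot at_n,\dot at_n]$.
For $|t|\le t_n$,
$$n^d(T-t\dot a)^2\le\min\{n^d(T_n-a_0-t\dot a)^2,\ c\}.$$
It therefore suffices to bound $B_n=\int\E_t(T-t\dot a)^2\varphi(t)\,dt$ from below, uniformly over $|T|\le\dot at_n$.
Step functions are dense in $L^2$ of the mixture law and are stable under truncation.
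So we may assume that $T$ is one of them.
Integration by parts, \eqref{eq:cr} and Cauchy-Schwarz give
\begin{align*}
\dot a&=\int\Big(\frac d{dt}\E_tT\Big)\varphi\,dt+\int(\E_tT-t\dot a)\,\varphi'\,dt\\
&\le\Big(\Gamma^2(1+2\delta)^dn^d+\frac{10}{t_n^2}\Big)^{1/2}B_n^{1/2}+O(n^{-1/2}),
\end{align*}
uniformly in $T$.
Hence the left-hand side of \eqref{eq:low} is at least
$$\frac{\dot a^2}{\Gamma^2(1+2\delta)^d+40\,\dot a^2/c}.$$
Let $\delta\to0$ and then $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iid}]
Let $\Hb^0\subset\Hb_\lambda$ be the closed span of the $[w]$ with $w$ supported at the site $0$.
Let $\cK^0\subset\Hb^0$ be the closed span of the constraints supported at $0$.
By independence, $[w]\mapsto\psi_w$ is an isometry on $\Hb^0$.

The measure $\lambda$ is carried by functions supported at a single site.
So \eqref{eq:ip} gives, for $g\in\Hb^0$ and $w\in\cW$,
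\begin{equation}\label{eq:add}
\langle g,[w]\rangle_\lambda=\sum_s\langle g,[\one_{\{s\}}w]\rangle_\lambda .
\end{equation}
Hence every element of $\Hb^0$ which is orthogonal to $\cK^0$ is orthogonal to $\cK_\lambda$.
It follows that $u^\perp$ is the projection of $u$ onto $\Hb^0\ominus\cK^0$.
This is the first claim.

For the lower bound take $g=u^\perp/\sigma_\lambda(u)\in\Hb^0$, and redefine $\kappa(x,y)=0$ for $|x-y|>0$.
Then (P1) and (P2) still hold for single sites, and \eqref{eq:M} remains valid.
The proof of Lemma~\ref{le:meas} gives measures $\mu^{\{s\}}$.
By \eqref{eq:add}, their sum $\mu$ satisfies $\ell_\mu(u')=\dot\ell((u')^M)$ for all $u'\in\cU$.
Thus \eqref{eq:mu} holds with $\nu=0$, and Steps 2 and 3 above apply unchanged.
All measures used there are now carried by functions supported at a single site.
So every $\lambda^t$ describes a sequence of independent vectors.
\end{proof}

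\appendix
\section{Proof of Proposition~\ref{pr:deg}}

(a) Write $\lambda_0=r^{-2}dr\otimes H$ in polar coordinates, and put
$$S(f)=\sum_sf(s),\qquad a(f)=\frac{\sum_sf(s)\wedge f(s+h)}{S(f)}-\rho_\lambda(0,h).$$
The function $a$ is invariant under shifts and scalings, and $|a|\le1$.
The signed measure $\mu=a\lambda$ satisfies
$$\ell_\mu(e_0)=\int aS\,dH=0,\qquad\ell_\mu(u)=\int a^2S\,dH=:V .$$
So $\ell_\mu$ vanishes on all constraints.
By \eqref{eq:vis}, $|\ell_\mu(u')|\le\|u'\|_{2\lambda}$ for all $u'\in\cU$.
Replacing each $[w]$ in $u'$ by $2[w/2]$ leaves $\ell_\mu(u')$ unchanged and turns the bound into $2\|u'\|_\lambda$.
Hence $\ell_\mu$ extends to a functional on $\Hb_\lambda$ of norm at most $2$ which vanishes on $\cK_\lambda$.
This gives $\sigma_\lambda(u)\ge V/2$, and $V>0$ unless $a=0$ almost everywhere.

(b) For $t\in\mathbb N$ let
$$y^t=2^t\big([2^{-t}e_0]+[2^{-t}e_h]-[2^{-t}(e_0+e_h)]\big).$$
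Then $y^t-u\in\cK_\lambda$.
By independence, $y^t$ corresponds to the random variable $2^t\psi_{2^{-t}e_0}\psi_{2^{-t}e_h}$.
Only the shift $s=0$ contributes to the long-run covariances, so
$$\langle y^t,y^{t'}\rangle_\lambda=2^{t+t'}\big(e^{2^{-(t\vee t')}}-1\big)^2\le4\cdot2^{-|t-t'|}.$$
Therefore $\sigma_\lambda^2(u)\le\|N^{-1}\sum_{t=1}^Ny^t\|_\lambda^2\le12/N$ for every $N$. \qed

\end{document}
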